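\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\GX{{\mathcal X}}
\newcommand\LL{{\mathcal L}}
\newcommand\re{\mathop{\rm Re}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\beginpf{\noindent {\bf Proof:} \quad}
\def\endpf{\hfill$\square$\medskip}

\title{A short proof of the lower estimate near the origin for
quasinilpotent semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip18pt

\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Chalendar, Esterle and
Partington: if $A$ generates a nontrivial strongly continuous quasinilpotent
semigroup, and $F$ is the Laplace transform of a nonzero real measure of total
mass zero with compact support in $(0,\infty)$, then
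$\|F(-sA)\|>\max_{x\ge0}|F(x)|$ for all small $s>0$. The proof uses a single
orbit of the semigroup and one application of the maximum principle. No
renorming is needed, and no contour has to be constructed.
\end{abstract}

\section{Introduction}

The subject of this note is the size, for small $s>0$, of the operators
$F(-sA)$ obtained by integrating a quasinilpotent semigroup $(T(t))_{t>0}$
against a measure with Laplace transform $F$. The model case is the inequality
$\|T(s)-T(2s)\|>1/4$, which was proved, and shown to be sharp, by Esterle
\cite{Esterle}. Related estimates appear in \cite{BCEP,EM,kalton}, and their
history is told in \cite{survey}.

The extension to arbitrary real measures of mass zero is the main result of
Chalendar, Esterle and Partington \cite[Thm.~2.5]{CEP}. Their proof first makes
the semigroup contractive, using a theorem of Feller \cite{feller}. It then
builds a polygonal Jordan curve, from the Taylor expansion of $F$ at a point
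$\alpha>0$ where $M=\max_{x\ge0}|F(x)|$ is attained and from a study of a
superlevel set of $|F|$. Finally, it estimates the resolvent separately on three
kinds of arc. The same curve and estimates are used for analytic semigroups in
\cite[Sec.~4]{CEP2}, and we know of no other proof.

We keep the underlying plan of \cite{CEP}: compare $F(-sA)$ with $F(z)$ on the
resolvent, multiply the resolvent by a factor vanishing at $\alpha$, and play the
maximum principle against Liouville's theorem. Two changes remove most of the
work. First, we take $M-F$ itself as the factor, and the set where $F$ is real
and at least $M$ as the boundary. Nothing need be known about the shape of this
set, or about the behaviour of $F$ near $\alpha$. Second, we use the Laplace
transform of one orbit in place of the resolvent, so that the growth of
$\|T(t)\|$ at the origin is irrelevant.

Section~\ref{sec:2} contains the complete proof, and Section~\ref{sec:3} records
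some consequences. The companion results of \cite{CEP} for distributions and for
non-quasinilpotent semigroups are not treated here.\\

\noindent {\bf Notation:}

The open right half-plane is denoted by $\CC_+$, and $\GX$ is a complex Banach
space.

The Borel measures with compact support in $(0,\infty)$ form the space
$M_c(0,\infty)$, and $\|\mu\|$ is the total variation of $\mu$.

Semigroups are strongly continuous on $(0,\infty)$, with no condition at $0$. A
semigroup is {\em nontrivial\/} if some $T(t)$ is nonzero, and
{\em quasinilpotent\/} if every $T(t)$ has spectral radius $0$.

\section{The estimate for quasinilpotent semigroups}\label{sec:2}

\subsection{A lemma from function theory}

We use the maximum principle in the following standard form. Let $U\ne\CC$ be a
nonempty open set, and let $H:\overline U\to\GX$ be continuous, holomorphic in
$U$, and such that $H(z)\to0$ as $|z|\to\infty$ in $\overline U$. Then
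$\sup_U\|H\|\le\sup_{\partial U}\|H\|$. Like the vector-valued Liouville
theorem, this follows from the scalar case on composing with linear functionals.

The next lemma provides the set to which the principle will be applied.

\begin{lem}\label{lem:domain}
Let $F$ be an entire function, real on $\RR$, with $F(0)=0$ and $F(z)\to0$
uniformly as $\re z\to+\infty$. Suppose that $\alpha>0$ and $M:=F(\alpha)>0$.
Put
\[
E=\{z\in\CC: F(z)\in[M,\infty)\},
\]
and let $D$ be the component of the open set $\CC\setminus E$ containing $0$.
Then $\re z$ is bounded above on $D$.
\end{lem}

\beginpf
Choose $L>\alpha$ such that $|F|<M$ on the half-plane $\re z\ge L$. If $D$ meets
this half-plane, then it contains it, and so there is a path $\gamma$ in $D$ from
$0$ to $L$. Let $\Gamma$ be the closed curve which follows $\gamma$ and returns
along the mirror image of $\gamma$ in the real axis. Since
$F(\overline z)=\overline{F(z)}$, the curve $\Gamma$ misses $E$. In particular it
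misses $\alpha$.

The argument of $z-\alpha$ changes by an odd multiple of $\pi$ along $\gamma$,
and by the same amount on the way back. Thus $\Gamma$ has nonzero winding number
about $\alpha$, and the component $V$ of $\CC\setminus\Gamma$ containing
$\alpha$ is bounded.

Let $w$ be the largest real number in the compact set $F(\overline V)$, so that
$w\ge F(\alpha)=M$. As $F$ is nonconstant, $F(V)$ is open, and so it cannot
contain $w$. Hence $w=F(z)$ for some $z\in\partial V\subset\Gamma$. This point
lies in $E$, which is a contradiction.
\endpf

\subsection{The main theorem}

For $\mu\in M_c(0,\infty)$ with Laplace transform $F=\LL\mu$, and a semigroup
$(T(t))_{t>0}$ with generator $A$, we have by definition
\[
F(z)=\int_0^\infty e^{-z\xi}\,d\mu(\xi),\qquad
F(-sA)x=\int_0^\infty T(s\xi)x\,d\mu(\xi)
\]
for $z\in\CC$, $s>0$ and $x\in\GX$. The generator plays no role beyond this
notation.

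All that we need from the semigroup is contained in the following lemma. The
function $R$ is, up to sign, the usual local resolvent, and (ii) is a one-vector
form of the computation in \cite[Lem.~2.4]{CEP}.

\begin{lem}\label{lem:orbit}
Let $(T(t))_{t>0}$ be a nontrivial strongly continuous quasinilpotent semigroup
on $\GX$. There are an unbounded entire function $R:\CC\to\GX$ and a constant
$K>0$ such that

(i) $R$ is bounded on each half-plane $\re\lambda\le c$, and
$\|R(\lambda)\|\le K$ for $\re\lambda\le0$;

(ii) $\|T(t)R(\lambda)-e^{-\lambda t}R(\lambda)\|\le K$ for $t>0$ and
$\re\lambda\ge0$.
\end{lem}

\beginpf
Choose $\tau>0$ and $x\in\GX$ with $T(\tau)x\ne0$, and let $u(t)=T(\tau+t)x$.
Then $u$ is continuous on $[0,\infty)$. Since $u(n+t)=T(1)^nu(t)$ and
$\|T(1)^n\|^{1/n}\to0$, it decays faster than every exponential. So
\[
R(\lambda)=\int_0^\infty e^{\lambda v}u(v)\,dv
\]
is entire and satisfies (i), with $K=\int_0^\infty\|u(v)\|\,dv$. As $r\to+\infty$
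we have
\[
rR(-r)=\int_0^\infty e^{-v}u(v/r)\,dv\to u(0)\ne0 .
\]
Hence $R$ is not constant, and by Liouville's theorem it is unbounded. Finally,
$T(t)u(v)=u(t+v)$ gives
\[
T(t)R(\lambda)-e^{-\lambda t}R(\lambda)=-\int_0^t e^{-\lambda(t-v)}u(v)\,dv,
\]
which implies (ii).
\endpf

We can now prove \cite[Thm.~2.5]{CEP}. The choice $\mu=\delta_1-\delta_2$ gives
the inequality $\|T(s)-T(2s)\|>1/4$ mentioned in the introduction.

\begin{thm}\label{thm:main}
Suppose that $\mu\in M_c(0,\infty)$ is real and nonzero, with
$\int_0^\infty d\mu=0$, and put $F=\LL\mu$. For each nontrivial strongly
continuous quasinilpotent semigroup $(T(t))_{t>0}$ of bounded operators on
$\GX$, there exists $\eta>0$ such that
\[
\|F(-sA)\|>\max_{x\ge0}|F(x)|\qquad\hbox{whenever}\quad 0<s\le\eta .
\]
\end{thm}

\beginpf
The function $F$ is entire, real on $\RR$ and not identically zero. It vanishes
at $0$, tends to $0$ uniformly as $\re z\to+\infty$, and satisfies
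$|F|\le\|\mu\|$ on $\overline{\CC_+}$. So $M:=\max_{x\ge0}|F(x)|$ lies in
$(0,\|\mu\|]$ and is attained at some $\alpha>0$. After changing the sign of
$\mu$ if need be, we have $F(\alpha)=M$.

Take $E$ and $D$ from Lemma~\ref{lem:domain}, and put $U=D\cap\CC_+$. This open
set lies in a vertical strip, and $\partial U\subset E\cup i\RR$. Take $R$ and
$K$ from Lemma~\ref{lem:orbit}, and put $C=K\|\mu\|$. Setting $t=s\xi$ and
$\lambda=z/s$ in (ii), and integrating against $\mu$, we obtain
\begin{equation}\label{eq:approx}
\|F(-sA)R(z/s)-F(z)R(z/s)\|\le C\qquad(s>0,\ \re z\ge0).
\end{equation}

Consider the functions
\[
H_s(z)=\frac{M-F(z)}{1+z}\,R(z/s)\qquad(s>0,\ \re z\ge0).
\]
Since $R$ is unbounded, we may fix $\lambda_0$ with $M\|R(\lambda_0)\|>2C$. Then
$\|R(\lambda_0)\|>K$, so $\lambda_0\in\CC_+$ by (i). Now $D$ is a neighbourhood
of $0$, and $H_s(s\lambda_0)\to MR(\lambda_0)$ as $s\to0$. Hence there exists
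$\eta>0$ such that
\begin{equation}\label{eq:eta}
s\lambda_0\in U\quad\hbox{and}\quad\|H_s(s\lambda_0)\|>2C\qquad(0<s\le\eta).
\end{equation}

Fix such an $s$. Both $F(z)$ and $R(z/s)$ are bounded on the strip containing
$U$, so $H_s$ tends to $0$ at infinity in $\overline U$. The maximum principle
gives a point $z\in\partial U$ with $\|H_s(z)\|>2C$. As $|1+z|\ge1$, the vector
$y=R(z/s)$ satisfies
\[
|F(z)-M|\,\|y\|>2C .
\]
This is impossible for $z\in i\RR$, where $|F(z)-M|\le2\|\mu\|$ and
$\|y\|\le K$. Therefore $z\in E$; that is, $F(z)$ is real and at least $M$. By
(\ref{eq:approx}),
\begin{equation}\label{eq:end}
\|F(-sA)y\|\ge F(z)\|y\|-C>M\|y\|,
\end{equation}
and so $\|F(-sA)\|>M$.
\endpf

\section{Some consequences}\label{sec:3}

Complex measures are handled by the symmetrisation used in
\cite[Cor.~2.6]{CEP}.

\begin{cor}
Suppose that $\mu\in M_c(0,\infty)$ is a nonzero complex measure with
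$\int_0^\infty d\mu=0$, and put $F=\LL\mu$ and $\widetilde F=\LL\overline\mu$.
For each semigroup as in Theorem~\ref{thm:main}, and all sufficiently small
$s>0$,
\[
\|F(-sA)\widetilde F(-sA)\|>\max_{x\ge0}|F(x)|^2 .
\]
\end{cor}

\beginpf
The measure $\mu*\overline\mu$ is real and has mass zero. Its Laplace transform
$F\widetilde F$ equals $|F|^2$ on $\RR$, so the measure is nonzero, and the
corresponding operator is $F(-sA)\widetilde F(-sA)$. Thus
Theorem~\ref{thm:main} applies.
\endpf

The two remarks below use the notation of the proof of Theorem~\ref{thm:main},
including the normalisation $F(\alpha)=M$.

\begin{rem}{\rm
The proof bounds the numerical range as well as the norm. If $y^*\in\GX^*$ has
norm $1$ and $y^*(y)=\|y\|$, then (\ref{eq:approx}) and (\ref{eq:end}) give
\[
\re y^*(F(-sA)y)\ge F(z)\|y\|-C>M\|y\| .
\]
So for $0<s\le\eta$ the numerical range of $F(-sA)$ contains a point of real part
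greater than $M$.}
\end{rem}

\begin{rem}{\rm
An admissible value of $\eta$ can be read off from one orbit. Choose $r\in(0,1]$
such that $|F(z)|\le M/2$ for $|z|\le r$, and choose $\lambda_0$ with
$M\|R(\lambda_0)\|>8C$. The disc $|z|\le r$ lies in $D$, and
$|M-F(z)|/|1+z|\ge M/4$ on its right half. Hence (\ref{eq:eta}) holds with
$\eta=r/|\lambda_0|$.}
\end{rem}

\end{document}
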